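\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ollivier curvature, Hamming graphs and a sharp Bishop theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Hamming graph has more vertices than any other connected graph satisfying the same bounds on degree and Ollivier curvature, provided that its degree is at least $e^{13n}$, where $n$ is its dimension. No cycles are excluded, and regularity is not assumed. For regular graphs, we prove the same volume bound in every dimension up to a factor $1.07$ in the exponent.
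\end{abstract}

\section{Introduction}

How large can a positively curved space be? For Riemannian manifolds, Bishop's theorem gives a complete answer. Given the dimension and a positive lower bound on the Ricci curvature, the round sphere is the unique manifold of maximal volume.

Ollivier asked for volume comparison theorems for his discrete curvature \cite[Problem~L]{OllSurvey}. Lin, Lu and Yau bounded the number of vertices of a graph in terms of its maximum degree and a positive lower curvature bound \cite[Theorem~4.3]{LLY}, but their bound is far from the known examples. A sharp bound was recently found for triangle-free graphs, with the hypercube as model space \cite{GLLY,You}. However, in a graph of maximum degree $D$, a curvature bound above $2/D$ forces triangles. In this range, no sharp comparison theorem seems to be known.

In this paper, we prove such a theorem. The model space is the Hamming graph $H(n,K)$, the Cartesian product of $n$ complete graphs on $K$ vertices. It has $K^n$ vertices, degree $D=n(K-1)$ and constant curvature $K/D=1/n+1/D$. We think of $n$ as the dimension. Our main result is the following.

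\begin{theorem}\label{thm:Main}
Let $n\geq 2$ and $D\geq e^{13n}$ be integers. Let $G=(V,E)$ be a finite connected graph with maximum degree at most $D$ and Lin--Lu--Yau curvature $\Ric\geq \frac1n+\frac1D$. Then,
\[
|V|\leq \left(1+\frac Dn\right)^n .
\]
Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $|V|=(1+D/n)^n$,
\item $n$ divides $D$, and $G$ is the Hamming graph $H(n,1+D/n)$.
\end{enumerate}
\end{theorem}

Rounding $D$ down to a multiple of $n$, we see that for every fixed $n$, the largest possible number of vertices is $(1+o(1))(D/n)^n$ as $D\to\infty$. For regular graphs, we can drop the restriction on the dimension at a small loss.

\begin{theorem}\label{thm:AllDim}
Let $G=(V,E)$ be a finite connected $D$-regular graph with $\Ric\geq K/D$ for an integer $K\geq1$.
\begin{enumerate}[(a)]
\item If $K=1$, then $|V|\leq 2^{3D/2}$.
\item If $K\geq2$, then $|V|\leq K^{1.07\,n}$, where $n:=D/(K-1)$ need not be an integer.
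\end{enumerate}
\end{theorem}

We do not know whether $1.07$ can be replaced by $1$, not even for $K=2$.

The difficulty with triangles is that they allow the optimal transport along an edge to move mass over distance two or three. Geodesics may then fail to merge, and the usual counting argument for distance spheres breaks down. We measure this effect by a single number, the excess. We show that the excess also lowers the average distance, and that in large degree this outweighs its effect on the spheres.

Section~\ref{sec:Setup} fixes the notation and introduces the excess. In Section~\ref{sec:Distance}, we bound the average distance. Section~\ref{sec:Volume} contains the volume bound of Theorem~\ref{thm:Main}, and Section~\ref{sec:Rigidity} the equality case. Theorem~\ref{thm:AllDim} is the subject of Section~\ref{sec:AllDim}.

\subsection{Related work}

The closest results concern graphs without triangles. Gamlath, Liu, Lu and Yuan showed that $\Ric\geq\kappa>0$ implies $|V|\leq 2^{2/\kappa}$ if there are no cycles of length three or five \cite{GLLY}. You extended this to all triangle-free graphs by heat kernel comparison \cite{You}. For Bakry--\'Emery curvature, volume comparison with the hypercube is due to Ding, Liu and Zhou \cite{DLZentropy}. In the setting of Theorem~\ref{thm:Main} with $n$ fixed, the bound of Lin, Lu and Yau has order $D^{2n-1}$. The correct order $D^n$, though not the constant, follows easily from Ollivier's bound on the average distance \cite[Proposition~24]{Oll}.

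Under non-negative curvature, polynomial volume growth was proven by Bai, Cheng and Hua \cite{BCH} and by Ding, Liu and Zhou \cite{DLZshort}. Together with the Bonnet--Myers theorem, their estimates give $|V|\leq C^D$ for positively curved $D$-regular graphs. Our proof of Theorem~\ref{thm:AllDim} uses the ordered geodesic tree and the test functions of \cite{BCH}. The new step is to average over the endpoint of the geodesic. It is conjectured in \cite{GLLY} that $|V|\leq C^D$ holds for all positively curved graphs of maximum degree $D$, even with $C=\sqrt5$. We do not settle this conjecture.

M\"unch refined the average distance bound by weighting the curvature of each edge with its betweenness centrality \cite{MuBetween}. Theorem~\ref{thm:Distance} below is also a refinement edge by edge, but it gains from the shape of the transport plans, even if the curvature is constant. For rigidity, we use the following result of M\"unch, which we state for regular graphs in our normalization.

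\begin{theorem}[{\cite[Theorems~1.1, 4.2 and 4.3]{MuReflective}}]\label{thm:Reflective}
Let $G$ be a finite connected regular graph with $\Ric\geq\kappa>0$ and $|V|^{-2}\sum_{x,y}d(x,y)=1/\kappa$. Then $G$ has constant curvature $\kappa$, and it is a Cartesian product of cocktail party graphs, Johnson graphs, halved cubes, Schl\"afli graphs and Gosset graphs.
\end{theorem}

\section{Setup and notation}\label{sec:Setup}

All graphs $G=(V,E)$ are finite, simple and connected, with at least two vertices. Edges are unordered. We write $d$ for the graph distance and $S_i(o):=\{v: d(o,v)=i\}$. We set $\vol(A):=\sum_{x\in A}\deg(x)$ and $\mu:=\vol(V)=2|E|$. The Laplacian is
\[
\Delta f(x):=\frac1{\deg(x)}\sum_{y\sim x}(f(y)-f(x)).
\]
It satisfies Green's formula
\begin{equation}\label{eq:Green}
\sum_x \deg(x)g(x)\Delta f(x)=-\sum_{xy\in E}(f(y)-f(x))(g(y)-g(x)).
\end{equation}
The heat semigroup is $P_t:=e^{t\Delta}$, and $P_tf$ converges exponentially fast to $\bar f:=\mu^{-1}\sum_x\deg(x)f(x)$.

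\begin{definition}[Curvature]
Let $m_x$ be the probability measure with mass $1/2$ at $x$ and mass $1/(2\deg(x))$ at every neighbor of $x$. For $x\sim y$, let
\[
\Ric(x,y):=2\,(1-W(m_x,m_y)),
\]
where $W$ is the $1$-Wasserstein distance. By \cite{Idle}, this is the Lin--Lu--Yau curvature.
\end{definition}

From now on, we assume $\deg\leq D$ and $\Ric\geq\kappa>0$ on all edges. We collect some known facts.

\begin{lemma}\label{lem:Basic}
Let $x\sim y$ and $o,v\in V$.
\begin{enumerate}[(a)]
\item If $f$ is $1$-Lipschitz and $f(y)-f(x)=1$, then $\Delta f(x)-\Delta f(y)\geq\kappa$.
\item $\Delta d(o,\cdot)(v)\leq 1-\kappa\, d(o,v)$.
\item $\kappa\deg(y)\leq\deg(x)+1$.
\item $\Lip(P_tf)\leq e^{-\kappa t}\Lip(f)$ for all $f$ and all $t\geq0$.
\item $|S_\ell(o)|\leq(3D)^\ell/\ell!$ for $0\leq\ell\leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int f\,dm_x=f(x)+\frac12\Delta f(x)$, so $I+\frac12\Delta$ contracts Lipschitz constants by the factor $1-\kappa/2$. This gives (a). It also gives (d), since $P_t=e^{-2t}\exp(2t(I+\frac12\Delta))$. Summing (a) along a geodesic yields (b). If $x$ and $y$ have $c$ common neighbors, then $c\leq\deg(x)-1$ and $\Delta d(x,\cdot)(y)=1-(c+2)/\deg(y)$. So (b) implies (c). Finally, by \cite[Theorem~2.1]{DLZshort}, a ball of radius $\ell$ in a non-negatively curved graph with $\deg\leq D$ has at most $\binom{\ell+2D}{\ell}$ vertices. This implies (e).
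\end{proof}

\begin{definition}[Average distance and deficit]
For $o\in V$, let
\[
\rho(o):=\frac1\mu\sum_v\deg(v)\,d(o,v),\qquad s(o):=1-\kappa\rho(o).
\]
\end{definition}

By \eqref{eq:Green}, we have $\sum_v\deg(v)\Delta d(o,\cdot)(v)=0$. Hence Lemma~\ref{lem:Basic}(b) gives $s(o)\geq0$, which is Ollivier's average distance bound.

\subsection{The excess}

For all $x\sim y$, we fix an optimal transport plan $\gamma_{xy}$ from $(2m_x-2m_y)^+$ to $(2m_y-2m_x)^+$, in such a way that $\gamma_{yx}(b,a)=\gamma_{xy}(a,b)$. This plan vanishes on the diagonal. As $W$ depends only on the difference of the two measures,
\begin{equation}\label{eq:Cost}
\sum_{a,b}\gamma_{xy}(a,b)\,d(a,b)=2-\Ric(x,y)\leq2-\kappa .
\end{equation}
Furthermore, every function $f$ satisfies
\begin{equation}\label{eq:Plan}
2(f(y)-f(x))+\Delta f(y)-\Delta f(x)=\sum_{a,b}\gamma_{xy}(a,b)\,(f(b)-f(a)).
\end{equation}

\begin{definition}[Excess]
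For $x\sim y$ and $a\in V$, let
\[
\eps_a(x,y):=\sum_b\gamma_{xy}(a,b)\,(d(a,b)-1),\qquad
\eps(x,y):=\sum_a\eps_a(x,y),\qquad
\Ex:=\sum_{xy\in E}\eps(x,y).
\]
We call $\Ex$ the excess of $G$.
\end{definition}

These numbers are non-negative, and $\eps(x,y)=\eps(y,x)$. The mass that $\gamma_{xy}$ moves from $a$ to non-neighbors of $a$ is at most $\eps_a(x,y)$.

\section{Distance bound}\label{sec:Distance}

We first show that positive excess forces a positive deficit.

\begin{theorem}\label{thm:Distance}
If $\Ric\geq\kappa>0$, then
\[
\sum_o\deg(o)\,s(o)\geq\frac\Ex4 .
\]
\end{theorem}

\begin{proof}
For $x\sim y$, let
\[
\varphi_{xy}:=d(x,\cdot)-d(y,\cdot),\qquad
u_{xy}:=\int_0^\infty\left(P_t\varphi_{xy}-\overline{\varphi_{xy}}\right)dt .
\]
We begin by expressing the average distance through these functions. Let $p_t(x,z):=P_t1_z(x)$ and
\[
F(t):=\sum_{x,z}\deg(x)\,p_t(x,z)\,d(x,z).
\]
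Then $F(0)=0$ and $F(\infty)=\sum_o\deg(o)\rho(o)$. Applying \eqref{eq:Green} to $f=p_t(\cdot,z)$ and $g=d(\cdot,z)$ gives
\[
F'(t)=\sum_{xy\in E}\sum_z(p_t(y,z)-p_t(x,z))\,\varphi_{xy}(z)
=\sum_{xy\in E}\left(P_t\varphi_{xy}(y)-P_t\varphi_{xy}(x)\right).
\]
Integrating, we obtain
\begin{equation}\label{eq:Identity}
\sum_o\deg(o)\rho(o)=\sum_{xy\in E}\left(u_{xy}(y)-u_{xy}(x)\right).
\end{equation}

We now fix an edge $xy$ and write $\varphi=\varphi_{xy}$ and $u=u_{xy}$. The function $\varphi$ is $2$-Lipschitz and takes values in $[-1,1]$. Let $\ell:=d(a,b)\geq1$. By Lemma~\ref{lem:Basic}(d),
\[
u(b)-u(a)\leq\int_0^\infty\min\left(2,\,2\ell e^{-\kappa t}\right)dt
=\frac2\kappa(1+\log\ell)
\leq\frac2\kappa\left(\ell-\frac{\ell-1}4\right),
\]
where we used $\log\ell\leq(\ell-1)\log2\leq\frac34(\ell-1)$ for integers $\ell\geq1$. Since $\Delta u=\bar\varphi-\varphi$, we have
\[
\Delta u(y)-\Delta u(x)=\varphi(x)-\varphi(y)=-2.
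\]
So \eqref{eq:Plan} and \eqref{eq:Cost} yield
\[
2(u(y)-u(x))-2\leq\frac2\kappa\left(2-\kappa-\frac{\eps(x,y)}4\right),
\]
that is, $\kappa(u(y)-u(x))\leq2-\eps(x,y)/4$. By \eqref{eq:Identity}, we get $\kappa\sum_o\deg(o)\rho(o)\leq\mu-\Ex/4$, which is the claim.
\end{proof}

\section{Volume bound}\label{sec:Volume}

In this section and the next, $G$ satisfies the assumptions of Theorem~\ref{thm:Main}. We set
\[
K:=1+\frac Dn,\qquad \kappa:=\frac KD,\qquad h_i:=\binom ni(K-1)^i,\qquad M_i:=\sum_o\vol(S_i(o)).
\]
Then $D=n(K-1)\leq nK$ and $K\geq n$. If $K$ is an integer, then $h_i$ is the size of a sphere of radius $i$ in $H(n,K)$. In any case,
\begin{equation}\label{eq:Hamming}
\sum_ih_i=K^n,\qquad \sum_i(n-i)h_i=nK^{n-1},\qquad (n-i)(K-1)h_i=(i+1)h_{i+1}.
\end{equation}
Since $\rho(o)=D(1-s(o))/K$ and $nK-D=n$, every vertex $o$ satisfies
\begin{equation}\label{eq:Key}
\frac\mu K\,(n+Ds(o))=\mu\,(n-\rho(o))=\sum_{i\geq0}(n-i)\vol(S_i(o)).
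\end{equation}
The terms with $i\geq n$ are non-positive, so it suffices to control the spheres of radius less than $n$. We proceed in four steps:
\begin{itemize}
\item Bound the number of parents of a vertex from below,
\item Compare the spheres with those of the Hamming graph,
\item Rule out vertices of small degree,
\item Absorb the error term by Theorem~\ref{thm:Distance}.
\end{itemize}

Given $o\in V$, a parent of $v$ is a neighbor $a$ of $v$ with $d(o,a)=d(o,v)-1$. Let $r_o(v)$ be the number of parents of $v$ divided by $\deg(v)$. For graphs without cycles of length three and five, the growth of $r_o$ along geodesics is the key step of \cite{GLLY}. In general, it holds up to the excess.

\begin{lemma}\label{lem:Parents}
Let $o=x_0\sim\dots\sim x_i=v$ be a geodesic. Then,
\[
r_o(v)\geq\frac iD-\sum_{j=1}^{i-1}\ \sum_{a\in S_{j-1}(o)}\eps_a(x_j,x_{j+1}).
\]
\end{lemma}

\begin{proof}
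Let $x=x_j$ and $y=x_{j+1}$, and let $a$ be a parent of $x$. Then $d(a,y)=2$, so $\gamma_{xy}$ moves mass $1/\deg(x)$ away from $a$. All but at most $\eps_a(x,y)$ of it goes to neighbors $b$ of $a$.

Such a vertex $b$ satisfies $m_y(b)>m_x(b)$. Hence $d(b,y)\leq1$ and $b\neq x$. As $d(o,b)\leq j$, it follows that $b$ is a parent of $y$ other than $x$. It receives total mass at most $2m_y(b)=1/\deg(y)$. Summing over the parents of $x$, we get
\[
r_o(y)-\frac1{\deg(y)}\geq r_o(x)-\sum_{a\in S_{j-1}(o)}\eps_a(x,y),
\]
where the sum is empty for $j=0$. The lemma follows by summing over $j$ and using $\deg\leq D$.
\end{proof}

To compare the spheres, we use
\[
A_i:=D\sum_o\sum_{v\in S_i(o)}\deg(v)\,r_o(v).
\]
The inner sum is the number of edges between $S_{i-1}(o)$ and $S_i(o)$. Thus $A_1=D\mu=\mu h_1$, and Lemma~\ref{lem:Basic}(b) gives
\begin{equation}\label{eq:Recursion}
A_{i+1}-A_i=D\sum_o\sum_{v\in S_i(o)}\deg(v)\,\Delta d(o,\cdot)(v)\leq(D-iK)M_i .
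\end{equation}

\begin{lemma}\label{lem:Spheres}
We have $M_0=\mu h_0$, and for $1\leq i\leq n-1$,
\[
M_i\leq T_i:=\mu h_i+\frac{(6D)^i}{(i-1)!}\,\Ex .
\]
\end{lemma}

\begin{proof}
The first claim is clear. For every ordered pair $(o,v)$ at distance $i$, we choose a geodesic and apply Lemma~\ref{lem:Parents}. We multiply by $D\deg(v)$, which is at most $D^2$, and sum over the pairs.

For fixed $j$, a given term $\eps_a(x,y)$ can only occur if $o\in S_{j-1}(a)$ and $v\in S_{i-j-1}(y)$. The sum of $\eps_a(x,y)$ over all $a$ and all ordered pairs $x\sim y$ is $2\Ex$. By Lemma~\ref{lem:Basic}(e), we obtain $iM_i\leq A_i+R_i$, where $R_1:=0$ and, for $i\geq2$,
\[
R_i:=2D^2\Ex\sum_{j=1}^{i-1}\frac{(3D)^{i-2}}{(j-1)!\,(i-j-1)!}=\frac{(6D)^i}{18\,(i-2)!}\,\Ex .
\]

It remains to show $A_i+R_i\leq iT_i$, which we do by induction. It holds for $i=1$. Suppose it holds for some $i\leq n-2$. Then $A_i\leq iT_i$ and $M_i\leq T_i$. As $D-iK=(n-i)K-n\geq0$, inequality \eqref{eq:Recursion} gives
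\[
A_{i+1}\leq(i+D-iK)T_i=(n-i)(K-1)T_i .
\]
Using \eqref{eq:Hamming} and $(n-i)(K-1)\leq D$, we conclude
\[
A_{i+1}+R_{i+1}\leq(i+1)\mu h_{i+1}+\left(\frac16+\frac1{18}\right)\frac{(6D)^{i+1}}{(i-1)!}\,\Ex\leq(i+1)T_{i+1}.\qedhere
\]
\end{proof}

The next lemma is only needed for irregular graphs.

\begin{lemma}\label{lem:MinDeg}
If $|V|\geq K^n$, then the minimum degree $\delta$ satisfies $\delta>24n^2e^{6n}$.
\end{lemma}

\begin{proof}
Let $\deg(o)=\delta$. By Lemma~\ref{lem:Basic}(c) and $\kappa\geq1/n$, the neighbors of $o$ have degree at most $2n\delta$. Thus $|S_2(o)|\leq\vol(S_1(o))\leq2n\delta^2$.

Let $2\leq i\leq n-1$. Every vertex of $S_i(o)$ has distance $i-2$ from some vertex of $S_2(o)$. So Lemma~\ref{lem:Basic}(e) and $D\leq nK$ give
\[
\vol(S_i(o))\leq D\cdot2n\delta^2\,\frac{(3D)^{i-2}}{(i-2)!}\leq2n^2\delta^2K^{n-2}\,\frac{(3n)^{i-2}}{(i-2)!}.
\]
By $\mu\geq\delta K^n$, identity \eqref{eq:Key} and $s(o)\geq0$,
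\[
\delta K^{n-1}\leq\frac\mu K\leq\sum_{i<n}\vol(S_i(o))\leq\left(1+2n+2n^2e^{3n}\right)\delta^2K^{n-2}\leq3n^2e^{3n}\delta^2K^{n-2}.
\]
As $K>e^{13n}/n$, this implies $\delta>e^{10n}/(3n^3)$. The claim follows since $e^{4n}\geq72n^5$ for $n\geq2$.
\end{proof}

We can now prove the volume bound, along with the information needed for rigidity.

\begin{theorem}\label{thm:Volume}
We have $|V|\leq K^n$. If equality holds, then $\Ex=0$, $s\equiv0$, and $M_i=\mu h_i$ for all $i\geq0$.
\end{theorem}

\begin{proof}
Assume $|V|\geq K^n$. We sum \eqref{eq:Key} over $o$. By Lemma~\ref{lem:Spheres} and \eqref{eq:Hamming},
\begin{equation}\label{eq:Chain}
\frac\mu K\Big(n|V|+D\sum_os(o)\Big)=\sum_{i\geq0}(n-i)M_i
\leq\mu nK^{n-1}+\Ex\sum_{i=1}^{n-1}(n-i)\frac{(6D)^i}{(i-1)!}.
\end{equation}
Since $D\leq nK$, the last sum is at most
\[
nK^{n-1}\sum_{i\geq1}\frac{(6n)^i}{(i-1)!}=6n^2e^{6n}K^{n-1}.
\]
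We multiply \eqref{eq:Chain} by $K/\mu$ and use $\mu\geq\delta K^n$. This gives
\[
n(|V|-K^n)+D\sum_os(o)\leq\theta\,\Ex,\qquad \theta:=\frac{6n^2e^{6n}}\delta .
\]
By Lemma~\ref{lem:MinDeg}, we have $\theta<1/4$. On the other hand, $s\geq0$ and Theorem~\ref{thm:Distance} imply $D\sum_os(o)\geq\Ex/4$. Hence $\Ex=0$, and therefore $|V|=K^n$ and $s\equiv0$.

Now \eqref{eq:Chain} is an equality. This forces $M_i=\mu h_i$ for $i<n$ and $M_i=0$ for $i>n$. Since $\sum_iM_i=\mu|V|=\mu\sum_ih_i$, we also get $M_n=\mu h_n$.
\end{proof}

\section{Rigidity}\label{sec:Rigidity}

We turn to the equality case, starting with the local structure.

\begin{lemma}\label{lem:Local}
If $|V|=K^n$, then $G$ is $D$-regular, and any two vertices at distance two have exactly two common neighbors.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Volume}, we have $\sum_v\deg(v)^2=M_1=D\sum_v\deg(v)$. So $G$ is $D$-regular. As $\Ex=0$, Lemma~\ref{lem:Parents} shows $r_o(v)\geq2/D$ whenever $d(o,v)=2$. Together with \eqref{eq:Recursion}, this gives
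\[
2M_2\leq A_2\leq A_1+(D-K)M_1=(n-1)(K-1)\mu h_1=2\mu h_2=2M_2 .
\]
Hence $r_o(v)=2/D$ whenever $d(o,v)=2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The inequality is Theorem~\ref{thm:Volume}, and (ii) clearly implies (i).

Assume (i). Then $G$ is regular and $s\equiv0$, so its average distance is $1/\kappa$. By Theorem~\ref{thm:Reflective}, $G$ has constant curvature $K/D$ and is a Cartesian product of graphs from the list there. Two vertices at distance two that differ in only one coordinate have as many common neighbors as in the corresponding factor. This number is $2k-2$ in the cocktail party graph on $2k$ vertices. It is $4$, $6$, $8$ and $10$ in Johnson graphs, halved cubes, the Schl\"afli graph and the Gosset graph, respectively.

By Lemma~\ref{lem:Local}, every factor is therefore a complete graph or a $4$-cycle. As the $4$-cycle is a product of two edges, $G$ is a product of complete graphs. An edge in a factor with $k$ vertices has curvature $k/D$ by \cite[Theorem~3.1]{LLY}. So every non-trivial factor has $K$ vertices, and $D=n(K-1)$ shows that there are $n$ of them.
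\end{proof}

\section{Arbitrary dimension}\label{sec:AllDim}

In this section, $G$ is $D$-regular with $\Ric\geq K/D>0$. We fix $o\in V$ and write $\rho=\rho(o)$. As $s(o)\geq0$, we have $0\leq\rho\leq D/K$. The shadow of a vertex $y$ is
\[
C(y):=\{z: d(o,z)=d(o,y)+d(y,z)\}.
\]
If $z\in C(y)$, then $C(z)\subseteq C(y)$.

We fix a linear order on $V$ and locate an unknown vertex $v$ by yes--no questions. The search walks along the ordered geodesic tree of \cite{BCH}. Its state is a pair $(x,U)$, starting from $(o,\emptyset)$. Let $y$ be the first neighbor of $x$ with $d(o,y)=d(o,x)+1$ and $y\notin U$. If there is none, the search stops. Otherwise, we ask whether $v\in C(y)$.
\begin{itemize}
\item If yes, the new state is $(y,U)$.
\item If no, the new state is $(x,U\cup C(y))$.
\end{itemize}

Every step increases $d(o,x)$ or $|U|$, so the search stops. At all times $v\in C(x)\setminus U$. Since $U$ is a union of shadows, no geodesic from $x$ to $v$ meets $U$. In particular, $x\notin U$, and the search can only stop at $x=v$. The number of positive answers is $d(o,v)$. Let $X(v)$ be the number of negative answers, and let $U_v$ be the final set $U$.

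\begin{lemma}\label{lem:Search}
The average $\bar X$ of $X(v)$ over $v\in V$ satisfies $\bar X+K\rho\leq 3D/2$.
\end{lemma}

\begin{proof}
We first follow \cite[Lemma~3.2 and Proposition~3.3]{BCH}. For a state $(x,U)$, let $f:=1_U-d(o,\cdot)$. Along an edge leading away from $o$, the function $1_U$ does not decrease, so $f$ changes by $-1$ or $0$. Along an edge within a sphere, it changes by at most $1$. Thus $f$ is $1$-Lipschitz.

We track the number $D\Delta f(x)$, which is $-D$ at the start. After a positive answer, it increases by at least $K$. This follows from Lemma~\ref{lem:Basic}(a), since $f(x)-f(y)=1$. After a negative answer, it increases by at least $1$, since $f(x)$ is unchanged, $f(y)$ increases by $1$, and no value of $f$ decreases. Evaluating at the final state gives
\begin{equation}\label{eq:Path}
X(v)+K\,d(o,v)\leq D+|S_1(v)\cap U_v|-D\,\Delta d(o,\cdot)(v).
\end{equation}

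We now average over $v$. The last term has average zero by \eqref{eq:Green}. For the middle term, let $v\neq w$. Their searches agree up to a first question with different answers, asked in a state $(x,U)$ about a vertex $y$. Say $v\in C(y)$ and $w\notin C(y)$. All later questions in the search for $v$ concern vertices of $C(y)$, so $U_v\subseteq U\cup C(y)$. As $w\notin U$, we get $w\notin U_v$.

Hence $w\in U_v$ and $v\in U_w$ never hold simultaneously, and
\[
\sum_v|S_1(v)\cap U_v|\leq|E|=D|V|/2.
\]
Inserting this into \eqref{eq:Path} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AllDim}]
Let $p,q>0$ with $p+q=1$. Suppose the questions are answered independently, with a positive answer having probability $p$. Then the search follows the run for $v$ with probability $p^{d(o,v)}q^{X(v)}$. These events are disjoint, so $|V|\,p^\rho q^{\bar X}\leq1$ by the inequality of arithmetic and geometric means. Lemma~\ref{lem:Search} yields
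\begin{equation}\label{eq:Kraft}
|V|\leq q^{-3D/2}\left(q^K/p\right)^\rho .
\end{equation}
We distinguish three cases.
\begin{description}
\item[Case 1:] $K=1$. Taking $p=q=1/2$ gives $|V|\leq2^{3D/2}$.

\item[Case 2:] $2\leq K\leq16$. We take $q=K^{-0.71/(K-1)}$. Direct evaluation shows $q+q^K<1$ for these fifteen integers. The values increase from $0.9850\ldots$ at $K=2$ to $0.9994\ldots$ at $K=16$. Hence $q^K<p$, and \eqref{eq:Kraft} gives $|V|\leq q^{-3D/2}=K^{1.065\,n}$.

\item[Case 3:] $K\geq17$. We take $p=2/(K+2)$. Then $q^K\geq e^{-2}>p$, so we may replace $\rho$ by $D/K$ in \eqref{eq:Kraft}. Using $(1+t)\log(1+t)\leq t+t^2/2$ with $t=2/K$, we obtain
\[
\log|V|\leq\frac DK\left(\log\frac K2+\Big(1+\frac K2\Big)\log\Big(1+\frac2K\Big)\right)
\leq n\Big(1-\frac1K\Big)\left(\log\frac K2+1+\frac1K\right).
\]
Since $\log(K/2)>2.1$, this gives
\[
\frac1n\log|V|\leq\log K+1-\log2-\frac{2.1}K .
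\]
The function $0.07\log K+2.1/K$ attains its minimum at $K=30$, where it exceeds $0.308>1-\log2$. Therefore $\log|V|\leq1.07\,n\log K$.\qedhere
\end{description}
\end{proof}

\end{document}
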